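\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}

\title{The local H\"older exponent for the core entropy of polynomials of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The \emph{core entropy} of a postcritically finite polynomial, introduced by W. Thurston \cite{Th}, is the topological entropy of the polynomial on its Hubbard tree. It can be computed from the external angles of the critical points, which form a \emph{primitive major} $M$ (definitions are in Section \ref{S:back}). One obtains a function $h(M)$ on the space $\PM(d)$ of primitive majors of degree $d$. For $d=2$ a major is given by a single angle $\theta$, and if $\theta$ belongs to the set $\mathcal R$ of kneading angles, then $h(\theta)$ is the entropy of the corresponding real unimodal maps.

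\medskip
\noindent The following is known about the regularity of $h$.
\begin{enumerate}
\item It is continuous on $\PM(d)$ (\cite{Ti1} and \cite{DS} for $d=2$, and \cite{GT} in general).
\item At each angle of positive entropy, its restriction to $\mathcal R$ satisfies a H\"older estimate with exponent $h(\theta)/\log 2$, which is optimal outside the plateaus (Tiozzo \cite{Ti2}).
\item Its restriction to the unicritical majors has local H\"older exponent $h(M)/\log d$ wherever $h(M)>0$, but this formula fails at some point of $\PM(3)$ (Kewarth \cite{Ke}).
\end{enumerate}

\medskip

In this paper we compute the exponent at every major of every degree. Let $\md$ be Thurston's metric on $\PM(d)$, and set
$$\osc(M,\delta):=\sup\{|h(M')-h(M)| \ : \ \md(M,M')\le\delta\}.$$
As in \cite{Ke}, the \emph{local H\"older exponent} $\alpha(h,M)$ is the supremum of those $\gamma\ge0$ for which $\osc(M,\delta)=O(\delta^\gamma)$. We shall see that if $h(M)>0$, then $e^{h(M)}$ is an eigenvalue of finite multiplicity of the linear operator given by Thurston's entropy algorithm. We call \emph{index} of $M$, and denote by $m(M)$, the size of the largest Jordan block of this eigenvalue. For rational $M$ it can be read off a finite integer matrix.

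\begin{theorem}\label{T:main}
Let $d\ge2$, and let $M\in\PM(d)$ have $s$ leaves. If $h(M)>0$, then
$$\alpha(h,M)=\frac{h(M)}{m(M)\log d},\qquad\text{and}\qquad 1\le m(M)\le s\le d-1.$$
More precisely, if $\eta=h(M)/\log d$ and $m=m(M)$, there are $c,C>0$ such that for all small $\delta$
$$c\,\delta^{\eta}\Big(\log\frac1\delta\Big)^{-\eta}\ \le\ \osc(M,\delta)^m\ \le\ C\,\delta^\eta\Big(\log\log\frac1\delta\Big)^{1-\eta}.$$
Each of the numbers $1,\dots,d-1$ is the index of some major of degree $d$. If $h(M)=0$, then $\osc(M,\delta)\ge c/\log(1/\delta)$ for small $\delta$, so that $\alpha(h,M)=0$.
\end{theorem}

\noindent The lower bounds only use majors obtained by rotating the leaves of $M$, so the same formula holds for the restriction of $h$ to each stratum of $\PM(d)$. The case $s=1$ is then Kewarth's formula.

The upper bound comes from perturbing a Jordan block, once the modulus of continuity of the eigenfunctions is known. For the lower bound we must find a perturbation which does split the block. We push the critical values out along short dead-end branches of the dynamical tree, and use positivity to rule out cancellation.

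The relation between the value of the entropy and its H\"older exponent was observed numerically for unimodal maps by Isola and Politi \cite{IP}. For the core entropy it was conjectured by Tiozzo and by Bruin and Schleicher (see \cite{Ti2}, \cite{BS}), and the problem in higher degree was raised in \cite{GT}. Before \cite{Ke}, Jung \cite{Ju} found asymptotics along sequences of rational angles, and Ha{\ss}ler and Schleicher \cite{HS} proved H\"older continuity with every exponent below $h(\theta)/\log2$ at a large class of non-recurrent angles.

\subsection*{The quadratic family}

The value of $\alpha(h,\theta)$ does not say whether the H\"older estimate holds with the critical exponent itself, as it does along $\mathcal R$. For the core entropy it almost never does, and the iterated logarithm of Theorem \ref{T:main} is the correct replacement.

\begin{theorem}\label{T:quad}
Let $d=2$, $h(\theta)>0$ and $\eta=h(\theta)/\log2$. There are $c,C>0$ such that for all small $\delta$
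$$c\,\delta^\eta\le\osc(\theta,\delta)\le C\,\delta^\eta\Big(\log\log\frac1\delta\Big)^{1-\eta}.$$
Neither bound can be improved:
\begin{enumerate}
\item[(i)] if $\theta$ is rational, then $\osc(\theta,\delta)\asymp\delta^\eta$;
\item[(ii)] if $\theta$ has a dense orbit under doubling, as almost every angle does, then
$$\limsup_{\delta\to0}\ \delta^{-\eta}\osc(\theta,\delta)=\infty;$$
\item[(iii)] if $\theta$ belongs to a certain residual subset of the circle, then
$$\limsup_{\delta\to0}\ \frac{\osc(\theta,\delta)}{\delta^\eta(\log\log(1/\delta))^{1-\eta}}>0.$$
\end{enumerate}
\end{theorem}

In \cite{Ti2} the local exponent is defined by letting two points vary near $\theta$. In the quadratic family this gives the same number.

\begin{corollary}\label{C:two}
Let $d=2$ and $h(\theta)>0$. The supremum of those $\gamma$ for which $h$ is $\gamma$-H\"older on some neighbourhood of $\theta$ equals $h(\theta)/\log 2$.
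\end{corollary}

\noindent We do not determine this two-point exponent in higher degree.

\section{Background material}\label{S:back}

\subsection*{Primitive majors}
We view $\T=\mathbb R/\mathbb Z$ as the boundary of the closed unit disk, and set $\tau(x):=dx$. A \emph{leaf} is the convex hull of two or more points of $\T$, its \emph{vertices}, which have the same image under $\tau$. A \emph{primitive major} $M$ is a family of disjoint leaves $\ell_1,\dots,\ell_s$ with $\sum_i(\#(\ell_i\cap\T)-1)=d-1$. The image $v_i$ of the vertices of $\ell_i$ is a \emph{critical value}, and the points $\tau^jv_i$ with $j\ge0$ are \emph{postcritical}.

Identifying the vertices of each leaf turns $\T$ into a metric graph, and so defines a pseudometric $\mathrm{met}_M$ on $\T$. Thurston's metric is $\md(M,M'):=\sup|\mathrm{met}_M-\mathrm{met}_{M'}|$, and it makes $\PM(d)$ compact \cite{Th}. The leaves can be rotated independently by small angles, and rotations by at most $r$ move $M$ by at most $2dr$. For $d=2$ we identify $M$ with its critical value $\theta$, and $\md$ is the usual distance on $\T$.

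The complement of the leaves in the closed disk has $d$ components, which we call \emph{regions}. Each meets $\T$ in a set of length $1/d$ \cite[Section 3.1]{GT}. Hence $\tau$ maps the boundary of a region, with each straight side collapsed to a point, homeomorphically onto $\T$. In particular, two leaves adjacent to the same region have different critical values. Leaves and regions will be called \emph{cells}. Their adjacency graph is a tree, and a chord $xy$ meets exactly the cells on the path from the cell of $x$ to the cell of $y$.

\subsection*{Thurston's algorithm}
By a \emph{pair} we mean an unordered pair of distinct points of $\T$. Each region $Y$ met by the chord $xy$ gives a pair $(\tau a,\tau b)$, called a \emph{successor} of $(x,y)$. Here $a=x$ if $x\in Y$, and otherwise $a$ is a vertex of the leaf which precedes $Y$ on the path; $b$ is defined symmetrically. Iterating, we get the \emph{descendants} of generation $n\ge0$. They form a chain from $\tau^nx$ to $\tau^ny$, whose intermediate points are of the form $\tau^jv_i$ with $0\le j<n$.

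Let $\mathcal B$ be the space of bounded complex functions on pairs, with the supremum norm. We regard them as symmetric functions on $\T^2$ which vanish on the diagonal, and denote by $\one$ the function equal to $1$ on every pair. \emph{Thurston's operator} $L=L_M$ sums a function over the successors. Thus, if the chord $xy$ meets the leaves $\ell_{i_1},\dots,\ell_{i_r}$ in this order, then
\begin{equation}\label{E:L}
L\phi(x,y)=\phi(\tau x,v_{i_1})+\phi(v_{i_1},v_{i_2})+\dots+\phi(v_{i_r},\tau y),
\end{equation}
which means $\phi(\tau x,\tau y)$ if $r=0$. The operator is positive, and $1\le\|L^n\|=\|L^n\one\|\le d^n$. We denote its spectral radius by $\lambda=\lambda(M)$ and its resolvent by $R(z)=(z-L)^{-1}$. Objects attached to $M'$ or $M''$ carry the corresponding primes.

If $M$ is rational, then $L$ induces a finite matrix $T_M$ on functions of postcritical pairs. We shall use the following description of the core entropy.

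\begin{theorem}[\cite{Th}, \cite{Ga}, \cite{GT}]\label{T:GT}
The function $h$ is continuous on $\PM(d)$. For rational $M$, the number $e^{h(M)}$ is the larger of $1$ and the spectral radius of $T_M$.
\end{theorem}

\subsection*{Basic estimates}
For $\phi\in\mathcal B$, let $\Omega_\phi(r):=\sup\{|\phi(x,y)-\phi(x',y)| : |x-x'|\le r,\ y\in\T\}$. In this subsection, constants depend only on $d$.

\begin{lemma}\label{L:md}
Suppose that $\delta=\md(M,M')$ is less than one tenth of the least distance between vertices of $M$. Then each vertex of either major is within $\delta$ of a vertex of the other, and
$$\|(L'-L)\phi\|\le C\,\Omega_\phi(\delta)\qquad\text{for all }\phi\in\mathcal B.$$
\end{lemma}

\begin{proof}
Let $\widehat\ell_i$ be the convex hull of the closed arcs of radius $\delta$ around the vertices of $\ell_i$. These sets are disjoint. Two vertices $a,b$ of a leaf of $M'$ satisfy $\mathrm{met}_M(a,b)\le\delta<|a-b|$, so they lie in the same $\widehat\ell_i$. Thus each leaf of $M'$ lies in some $\widehat\ell_i$. Conversely, two vertices of $\ell_i$ are at $\mathrm{met}_{M'}$-distance at most $\delta$, so they are connected inside $\widehat\ell_i$ by leaves of $M'$ and arcs of $\T$. This proves the first claim. It also shows that a chord which meets $\widehat\ell_i$, and has no endpoint there, meets inside $\widehat\ell_i$ a leaf of each major.

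Now take the two chains which define $L\phi(x,y)$ and $L'\phi(x,y)$ in \eqref{E:L}, and replace by $v_i$ every entry coming from a point of $\widehat\ell_i$. Each entry moves by at most $d\delta$, and the resulting chains agree up to repetitions.
\end{proof}

Let $Z_n$ be the set of $x\in\T$ such that $\tau^jx$ is a vertex of $M$ for some $0\le j<n$.

\begin{lemma}\label{L:iterate}
For each $n\ge1$ there is $M^{(n)}\in\PM(d^n)$ with vertex set $Z_n$ and with operator $L^n$.
\end{lemma}

\begin{proof}
Suppose first that no postcritical point is a vertex. Set $M^{(1)}=M$, and let $M^{(n+1)}$ consist of the leaves of $M$ and of the lifts of the leaves of $M^{(n)}$ to each region of $M$. Inside a region of $M$, a chord meets the lifts of the cells met by the corresponding successor, so the claim follows by induction.

In general, approximate $M$ by such majors $M_k$, and let $M^{(n)}$ be a limit point of $M_k^{(n)}$. By Lemma \ref{L:md}, it has vertex set $Z_n$ and its operator agrees with $L^n$ on continuous functions. This suffices, since at a given pair both operators involve only finitely many values of the function.
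\end{proof}

\begin{lemma}\label{L:arc}
Let $I$ be a closed arc with no point of $Z_n$ in its interior. For each $y\in\T$ there is $y_n\in\T$ such that, for all $\phi\in\mathcal B$,
$$L^n\phi(x,y)-\phi(\tau^nx,y_n)\quad\text{does not depend on }x\in I.$$
If $I\cap Z_n=\emptyset$ and $y\notin I$, then $y_n\notin\tau^nI$.
\end{lemma}

\begin{proof}
The interior of $I$ lies in a region $Y$ of $M^{(n)}$. Take $y_n=\tau^nb$, where $b=y$ if $y\in Y$, and otherwise $b$ is a vertex of the first leaf on the path from $Y$ to $y$. The last claim holds because $\tau^n$ is injective on the collapsed boundary of $Y$.
\end{proof}

An arc of length $d^{-n}$ contains at most $2dn$ points of $Z_n$. Cutting it at these points, we get
\begin{equation}\label{E:smooth}
\Omega_{L^n\phi}(d^{-n})\le Cn\|\phi\|\qquad(n\ge1).
\end{equation}
In particular, eigenfunctions with eigenvalue outside the closed unit disk are continuous. The non-negative ones play the role of the constant slope models of \cite{MT}.

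\begin{lemma}\label{L:tree}
The operator $L$ maps pseudometrics to pseudometrics. Moreover, let $\rho\in\mathcal B$ satisfy $\rho\ge0$ and $L\rho=\lambda\rho$, with $\lambda>1$. Then for each arc $[x,y]$ and each $z\in\T$ there is $w\in[x,y]$ such that
$$\rho(z,x)+\rho(z,y)-\rho(x,y)=2\rho(z,w).$$
Hence $\rho$ is a pseudometric, and $\rho(\tau x,\tau y)\le\lambda\rho(x,y)$.
\end{lemma}

\begin{proof}
The paths between the cells of $x,y,z$ form a tripod; let $Y$ be its central cell. In the expression $L\phi(z,x)+L\phi(z,y)-L\phi(x,y)$, the terms from the legs of $x$ and $y$ cancel, and those from the leg of $z$ appear twice. If $Y$ is a region, it contributes an expression $\phi(c,a)+\phi(c,b)-\phi(a,b)$. This proves the first claim.

Now apply this description to $M^{(n)}$. The cells met by the arc $[x,y]$ form a walk in the tree, so the central cell contains some $w_n\in[x,y]$. Then
$$|L^n\rho(z,x)+L^n\rho(z,y)-L^n\rho(x,y)-2L^n\rho(z,w_n)|\le3\|\rho\|,$$
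as only the central cell contributes. Divide by $\lambda^n$ and let $w$ be a limit point of $(w_n)$. The last inequality follows from \eqref{E:L} and the triangle inequality.
\end{proof}

\section{The leading eigenvalue}

Let $\pi_n$ round a point of $\T$ down to a multiple of $d^{-n}$. By \eqref{E:smooth}, $L^n$ is within $Cn$ of the finite rank operator $\phi\mapsto(L^n\phi)\circ(\pi_n\times\pi_n)$. So the essential spectral radius of $L$ is at most $1$, and the spectrum in $\{|z|>1\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Suppose $\lambda>1$. By positivity, $\lambda$ is one of these eigenvalues. Let $P$ be its spectral projection, $V$ the range of $P$, and $N:=(L-\lambda)|_V$. The \emph{index} $m=m(M)$ is the least integer with $N^m=0$. The operator
$$Q:=N^{m-1}P=\lim_{t\downarrow\lambda}\,(t-\lambda)^mR(t)$$
is positive and non-zero, and $LQ=QL=\lambda Q$. Normalizing $Q\one$, we get an \emph{eigenmetric}, that is, a pseudometric $\rho$ with $L\rho=\lambda\rho$ and $\|\rho\|=1$. Normalizing $\phi\mapsto Q\phi(e)$ for a suitable pair $e$, we get an \emph{eigenmeasure}, that is, a positive functional $\mu$ with $\mu\circ L=\lambda\mu$ and $\mu(\one)=1$.

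The operator $L_M$ is not continuous in norm as a function of $M$. Its leading spectrum is nevertheless stable, by an argument in the spirit of \cite{KL}. From now on, constants may depend on $M$.

\begin{lemma}\label{L:compact}
Let $M_n\to M$ and $z_n\to z$ with $|z|>1$. If $\|\phi_n\|=1$ and $\|(z_n-L_{M_n})\phi_n\|\to0$, then a subsequence of $(\phi_n)$ converges uniformly to a solution of $L\phi=z\phi$.
\end{lemma}

\begin{proof}
For fixed $k$ we have $\|\phi_n-z_n^{-k}L_{M_n}^k\phi_n\|\to0$, so $\limsup_n\Omega_{\phi_n}(d^{-k})\le Ck|z|^{-k}$ by \eqref{E:smooth}. The Arzel\`a--Ascoli argument gives a subsequence which converges uniformly to a continuous $\phi$, and $L_{M_n}\phi\to L\phi$ by Lemma \ref{L:md}.
\end{proof}

\begin{proposition}\label{P:pert}
Let $\lambda>1$, and let $D\subset\{|z|>1\}$ be a closed disk centred at $\lambda$ which contains no other eigenvalue of $L$. For $M'$ close to $M$, the circle $\partial D$ avoids the spectrum of $L'$. Let $P'$ be the spectral projection of $L'$ for $D$, let $V'$ be its range, and set $\Delta:=L'-L$. Then:
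\begin{enumerate}
\item[(a)] $\|P'\|\le C$, and $\|R'(z)(1-P')\|\le C$ for $z\in D$;
\item[(b)] $\Phi:=P'|_V$ is an isomorphism onto $V'$, and $\|\Phi-\mathrm{id}_V\|\le C\|\Delta|_V\|$;
\item[(c)] $\Phi^{-1}L'\Phi=\lambda+N+E$, where $E:=\Phi^{-1}P'\Delta|_V$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:compact}, $\|(z-L')\phi\|\ge c\|\phi\|$ for $z\in\partial D$ and $M'$ close to $M$. As the spectrum of $L'$ in $D$ consists of eigenvalues, $R'(z)$ exists and is uniformly bounded on $\partial D$. Together with the maximum principle, this gives (a).

Each $\phi\in V'$ equals $L'^k\psi$, where $\psi=\frac1{2\pi i}\int_{\partial D}z^{-k}R'(z)\phi\,dz$. By \eqref{E:smooth}, the unit balls of all the spaces $V'$, including $V$, have a common modulus of continuity. So $\|\Delta|_V\|$ and $\|\Delta|_{V'}\|$ tend to $0$ as $M'\to M$. Now
$$P'-P=\frac1{2\pi i}\int_{\partial D}R'(z)\Delta R(z)\,dz=\frac1{2\pi i}\int_{\partial D}R(z)\Delta R'(z)\,dz.$$
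The first formula gives the estimate in (b), so $P'$ is injective on $V$. The second shows in the same way that $P$ is injective on $V'$. This proves (b), and (c) follows from $L'P'=P'(L+\Delta)$.
\end{proof}

\begin{corollary}
For all $M$ one has $h(M)=\log\lambda(M)$. If $M$ is rational and $\lambda>1$, then $m(M)$ is the size of the largest Jordan block of $T_M$ for the eigenvalue $\lambda$.
\end{corollary}

\begin{proof}
Let $M$ be rational. Restriction to postcritical pairs intertwines $L$ with $T_M$, and on its kernel $\|L^n\|\le2$, since only the two ends of a chain contribute. So $L$ and $T_M$ have the same eigenvalues and Jordan blocks in $\{|z|>1\}$. This proves both claims for rational majors, which are dense. Finally, $\lambda(M)$ is upper semicontinuous by Lemma \ref{L:compact} and lower semicontinuous by Proposition \ref{P:pert}, so Theorem \ref{T:GT} gives the general case.
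\end{proof}

\section{The size of the Jordan blocks}

\begin{theorem}\label{T:index}
If $M$ has $s$ leaves and $\lambda>1$, then $m\le s$. If $s=1$, then $\dim V=1$.
\end{theorem}

The second statement corresponds to the simplicity of the smallest root of the kneading or spectral determinant, proved in \cite{Ti2} and \cite{Ke} by comparing $\lambda^p$ with $2$ for a renormalization of period $p$. Lemma \ref{L:period} adapts Kewarth's form of this comparison. We will apply it along a whole tower of renormalizations.

Call an equivalence relation $\sim$ on $\T$ \emph{invariant} if $x\sim y$ holds exactly when each successor of $(x,y)$ consists of equivalent points. In this case $\tau$ acts on the classes, and the vertices of a leaf lie in one class. If $x\sim y$ and the chord $xy$ meets a leaf with vertex $a$, then $x\sim a$, because the successors of $(x,a)$ are among those of $(x,y)$. So a pair in a class with $k$ leaves has at most $k+1\le2^k$ successors, and
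\begin{equation}\label{E:count}
\log_2L^n\one(x,y)\le\sum_{j=0}^{n-1}\#\{\text{leaves in the class of }\tau^jx\}\qquad\text{if }x\sim y.
\end{equation}
A \emph{cycle} is the union of a periodic orbit of classes.

\begin{lemma}\label{L:period}
Let $\sim$ and $\approx$ be invariant relations, with $\sim$ finer than $\approx$. Let $\rho$ be a bounded function on $\approx$-equivalent pairs which is a pseudometric on each class, vanishes exactly on $\sim$-equivalent pairs, and satisfies $L\rho=\lambda\rho$ with $\lambda>1$. Let $X$ be a $\sim$-cycle of period $p$, contained in a $\approx$-cycle $X'$ of period $p'$. If $\rho\not\equiv0$ on $X'$ and all the leaves in $X'$ lie in $X$, then
$$p\ge2p'\qquad\text{and}\qquad\lambda^p>2.$$
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of $\approx$-equivalent pairs of points of $X$; it is closed under taking successors. In each generation, all but two of the descendants of a $\approx$-equivalent pair in $X'$ belong to $\mathcal E$. If $\rho$ vanished on $\mathcal E$, we would get $\lambda^n\rho\le2\|\rho\|$ on $X'$ for all $n$, which is impossible. Hence two classes of $X$ lie in the same class of $X'$. As $p'$ divides $p$, we get $p\ge2p'$.

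The function $\rho$ takes finitely many values on $\mathcal E$. Let $r=\rho(x,y)$ be the least positive one. A successor $(\tau a,\tau b)$ of a pair in $\mathcal E$ is the only successor of $(a,b)\in\mathcal E$, so its $\rho$-length is either $0$ or at least $\lambda r$. The descendants of $(x,y)$ of generation $p$ form a chain of total length $\lambda^pr>r$ from $\tau^px\sim x$ to $\tau^py\sim y$. At least two of them must therefore have positive length, and $\lambda^pr\ge2\lambda r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:index}]
For a pair $e$ and $|z|>\lambda$, the functional $\phi\mapsto R(z)\phi(e)$ is given by a summable weight on the descendants of $e$. Such functionals form a closed subspace of $\mathcal B^*$. By analytic continuation, this subspace also contains the Laurent coefficients $\phi\mapsto N^jP\phi(e)$.

Define the \emph{order} of $e$ as the order of the pole of $R(z)\one(e)$ at $\lambda$, or $0$ if there is no pole. Write $x\sim_jy$ if $x=y$ or $(x,y)$ has order at most $j$. For $t>\lambda$, the function $u=R(t)\one$ is a pseudometric and $tu=\one+Lu$. Hence $\sim_j$ is an invariant equivalence relation. For $j\ge1$ let $\phi_j:=N^{j-1}P\one$. On $\sim_j$-equivalent pairs we have $\phi_j=\lim_{t\downarrow\lambda}(t-\lambda)^jR(t)\one$. So there $\phi_j$ is a pseudometric, satisfies $L\phi_j=\lambda\phi_j$, and vanishes exactly on $\sim_{j-1}$.

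We claim that a pair $e$ of order $j\ge2$ has a descendant of order $j-1$. Let $\nu$ be the weight representing $\phi\mapsto NP\phi(e)$, the coefficient of $(z-\lambda)^{-2}$. On the descendants of $e$ we have $\phi_j\ge0$, and $R(t)\phi_j(e)=\phi_j(e)/(t-\lambda)$. So the weight given by $R(t)$ to a descendant $e'$ with $\phi_j(e')>0$ has at most a simple pole, and $\nu(e')=0$. On the other hand, $\nu(\phi_{j-1})=\phi_j(e)\ne0$. Hence some descendant $e'$ has $\phi_j(e')=0$ and $\phi_{j-1}(e')\neq0$, as claimed.

Since $Q\one\ne0$, we obtain pairs $e_m,\dots,e_1$, each a descendant of the previous one, where $e_j$ has order $j$. The numbers $L^n\one(e_1)$ have exponential growth rate $\lambda$. By \eqref{E:count}, the $\sim_1$-class of $e_1$ eventually falls on a cycle $X_1$. Let $X_j$ be the $\sim_j$-cycle containing $X_1$, let $p_j$ be its period, and let $k_j$ be the number of leaves in it. Then $p_j$ is non-increasing in $j$, $k_j$ is non-decreasing, and \eqref{E:count} gives
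$$\lambda^{p_1}\le2^{k_1}.$$
Moreover, $\phi_j$ is non-zero on some $\sim_j$-equivalent pair in $X_j$, since $e_j$ has descendants of order $j$ in every generation and these eventually lie in $X_j$.

Let $q$ be the number of $j<m$ with $k_j=k_{j+1}$. For each of them, Lemma \ref{L:period} gives $p_j\ge2p_{j+1}$ and $\lambda^{p_j}>2$. If $q\ge1$ and $j$ is the largest one, then $p_1\ge2^{q-1}p_j\ge qp_j$, so $2^{k_1}\ge\lambda^{p_1}>2^q$. Thus $k_1\ge q+1$, which also holds for $q=0$. Therefore
$$s\ge k_m\ge k_1+(m-1-q)\ge m.$$

Now let $s=1$. Then $m=1$, so $P=Q$ is positive. Set $\rho_0=P\one$ and let $\phi\in V$ be real. Since $|\phi|\le\|\phi\|\rho_0$, there is a least $c\in\mathbb R$ with $\rho:=c\rho_0-\phi\ge0$. We show that $\rho=0$. The eigenmeasures $\mu_e(\psi)=P\psi(e)/\rho_0(e)$, for $\rho_0(e)>0$, form a bounded set in a finite-dimensional space of summable weights, and $\inf_e\mu_e(\rho)=0$. So there is a summable eigenmeasure $\mu$ with $\mu(\rho)=0$, and
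$$\lambda^n=\mu(L^n\one)\le\sup\{L^n\one(e) \ : \ \rho(e)=0\}.$$
By Lemma \ref{L:tree}, the zeros of $\rho$ form an invariant relation. By \eqref{E:count}, the class of the leaf is periodic, and its period satisfies $\lambda^p\le2$. If $\rho\ne0$, this contradicts Lemma \ref{L:period} applied with the single $\approx$-class $\T$.
\end{proof}

\section{The local H\"older exponent: the upper bound}

In this section $\lambda=d^\eta>1$, and $\omega(\delta):=\delta^\eta(\log\log(1/\delta))^{1-\eta}$.

\begin{proposition}\label{P:upper}
For small $\delta$ one has $\osc(M,\delta)^m\le C\omega(\delta)$. If $M$ is rational, then $\osc(M,\delta)^m\le C\delta^\eta$.
\end{proposition}

\begin{proof}
Let $\md(M,M')\le\delta$. On $V$ we have $\|L^{-n}\|\le Cn^{m-1}\lambda^{-n}$, so \eqref{E:smooth} and Lemma \ref{L:md} give
\begin{equation}\label{E:crude}
\|E\|\le C\|\Delta|_V\|\le C\delta^\eta\log^m(1/\delta).
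\end{equation}
The range of $N^{m-1}$ consists of eigenfunctions, so Lemma \ref{L:modulus} below gives the better estimate $\|EN^{m-1}\|\le C\omega(\delta)$.

For small $\delta$ we have $\lambda'\in D$, so $\sigma:=\lambda'-\lambda$ is an eigenvalue of $N+E$. If $\sigma\ne0$, then $1$ is an eigenvalue of $E(\sigma-N)^{-1}$, hence
\begin{equation}\label{E:jordan}
1\le\sum_{j=0}^{m-1}|\sigma|^{-j-1}\|EN^j\|.
\end{equation}
So either $|\sigma|^m\le C\omega(\delta)$, or $m\ge2$ and $|\sigma|^{m-1}\le C\|E\|$. In the second case $|\sigma|^m=o(\delta^\eta)$ by \eqref{E:crude}. For rational $M$, the same lemma allows us to replace $\omega(\delta)$ by $\delta^\eta$.
\end{proof}

The iterated logarithm comes from the overlaps of a word with itself. The structure of these overlaps is classical; see \cite{GO}.

\begin{lemma}\label{L:borders}
Let $n\ge3$ and $k\ge0$, and let $I$ be a $d$-adic arc of length $d^{-n}$. Then $Z_n\cap I$ can be covered by $C(\log n+k)$ arcs of length $d^{-n-k}$, where $C$ depends only on $d$.
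\end{lemma}

\begin{proof}
We may take $I$ half-open, so that it consists of the points whose expansion in base $d$ begins with a given word $W$ of length $n$. Fix a critical value $v=.\epsilon_1\epsilon_2\dots$. If $x\in I$ and $\tau^{n-b}x=v$ with $0\le b<n$, then $\epsilon_1\dots\epsilon_b$ is a suffix of $W$, and $x=.W\epsilon_{b+1}\epsilon_{b+2}\dots$. Let $b_1>b_2>\dots>b_r=0$ be all the $b<n$ for which $\epsilon_1\dots\epsilon_b$ is a suffix of $W$. It suffices to count the distinct words $\epsilon_{b_i+1}\dots\epsilon_{b_i+k}$.

The number $p_i=b_i-b_{i+1}$ is the least period of $\epsilon_1\dots\epsilon_{b_i}$, so it is non-increasing in $i$. Consider the indices with $p_i=p$, and let $i_0$ be the first one. By periodicity, all those with $(i-i_0)p\ge k$ give the same word. So these indices give at most $2+k/p$ words.

By the theorem of Fine and Wilf \cite{FW}, a word with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$. If $p_i>p_{i+1}$, this forces $b_{i+1}<p_i+p_{i+1}$, since otherwise $\gcd(p_i,p_{i+1})$ would be a period of $\epsilon_1\dots\epsilon_{b_i}$. In other words, $p_i>b_{i+2}=p_{i+2}+p_{i+3}+\cdots$. Hence the distinct values $q_1>q_2>\cdots$ of the $p_i$ satisfy $q_l>2q_{l+3}$, and $\sum_l(2+k/q_l)\le C(\log n+k)$.
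\end{proof}

\begin{lemma}\label{L:modulus}
If $L\phi=\lambda\phi$ and $\|\phi\|\le1$, then $\Omega_\phi(\delta)\le C\omega(\delta)$ for $\delta\le d^{-3}$, where $C$ depends only on $d$ and on a lower bound for $\lambda-1$. If $M$ is rational, then $\Omega_\phi(\delta)\le C(M)\delta^\eta$.
\end{lemma}

\begin{proof}
Let $I$ be a closed $d$-adic arc of length $d^{-n}$, with $n\ge3$, and choose $r$ with $d^{r-1}<\log n\le d^r$. Cut $I$ at the points of $Z_{n+r}$ into arcs $I_j$, each of length at most $d^{-n-r}$. By Lemma \ref{L:arc}, for $x,x'\in I$ and $y\in\T$,
$$\lambda^{n+r}|\phi(x,y)-\phi(x',y)|\le\sum_j\Omega_\phi(d^{n+r}|I_j|).$$
The set $Z_{n+r}\setminus Z_n$ has at most $Cd^r$ points in $I$. By Lemma \ref{L:borders}, at most $C(d^r+k)$ of the $I_j$ are longer than $d^{-n-r-k}$. Also $\Omega_\phi(d^{-k})\le C(k+1)\lambda^{-k}$ by \eqref{E:smooth}. So the sum is at most
$$C\sum_{k\ge0}(d^r+k+1)(k+1)\lambda^{-k}\le Cd^r.$$
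This gives $\Omega_\phi(d^{-n})\le C\lambda^{-n}d^{r(1-\eta)}\le C\lambda^{-n}(\log n)^{1-\eta}$, as required.

If $M$ is rational, then $Z_n\cap I$ has a bounded number of points, because $\tau^n$ maps $Z_n$ into the finite postcritical set. In this case we take $r=0$.
\end{proof}

\section{Terminal arcs}

The dead-end branches used for the lower bound are the following.

\begin{definition}
A \emph{terminal arc} of depth $k\ge1$ is an open arc of length $d^{-k}$ which is disjoint from $Z_k$.
\end{definition}

Terminal arcs correspond to the regions of $M^{(k)}$ which are adjacent to a single leaf, that is, to the ends of the tree of cells. Let $U$ be one of them and let $a$ be an endpoint of $U$. Every chord entering $U$ meets the leaf through $a$. Hence each eigenmetric $\rho$ satisfies
\begin{equation}\label{E:terminal}
\rho(z,w)-\rho(z,a)=\lambda^{-k}\rho(\tau^ka,\tau^kw)\qquad\text{for }w\in\overline U,\ z\notin U.
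\end{equation}

\begin{lemma}\label{L:many}
If $\lambda<d$, then the number of terminal arcs of depth $k$ tends to infinity with $k$. If three of the points $\tau^jv_i$ with $j<n$ are at mutual distance greater than $d^{-k}$, then $\lambda^{n+k}\le d^{n+k}-1$.
\end{lemma}

\begin{proof}
A tree with $q$ ends is covered by $q$ paths between ends. So if there are $q$ terminal arcs of depth $k$, then some chord meets at least $d^k/q$ regions of $M^{(k)}$. Thus $q\ge d^k/\|L^k\|$, which proves the first claim.

If the second claim fails, then $L^{n+k}\one(e)=d^{n+k}$ for some pair $e$. Then $e$ has $d^n$ descendants of generation $n$, and each of them meets all the regions of $M^{(k)}$. So the tree of $M^{(k)}$ is a path, and the endpoints of these descendants lie in the closures of its two terminal arcs. But $e$ meets all the leaves of $M^{(n)}$, so the three given points are among these endpoints. This is a contradiction.
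\end{proof}

Next we pull back a terminal arc to the vicinity of the critical values.

\begin{lemma}\label{L:select}
Let $U$ be a terminal arc of length less than $1/3$, whose closure contains none of the points $v_i,\tau v_i,\tau^2v_i$. For all large $n$ there are components $I_1,\dots,I_s$ of $\tau^{-n}\overline U$ such that $I_i$ lies within $Cnd^{-n}$ of $v_i$, and
\begin{equation}\label{E:disjoint}
\tau^jI_l\cap I_i=\emptyset\qquad\text{for all }i,l\text{ and }1\le j\le n.
\end{equation}
If $U$ is at positive distance from the postcritical set, then $Cnd^{-n}$ can be replaced by $Cd^{-n}$.
\end{lemma}

\begin{proof}
Let $I_i$ be the component nearest to $v_i$, translated by $k_id^{-n}$, where the $k_i$ are independent and uniformly distributed in $\{0,\dots,K-1\}$ and $K\le2d^2n$. Then $I_i$ lies within $2Kd^{-n}$ of $v_i$. If \eqref{E:disjoint} fails for $(i,l,j)$, then $\tau^{n-j}I_i$ meets $\overline U$. For large $n$, this forces $j\le n-3$.

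Fix $(i,l,j)$ and all the variables except $k_l$. Put $b=d^{j-n}$ if $l\ne i$, and $b=(d^j-1)d^{-n}$ if $l=i$. Failure means that $k_lb$ lies in a given arc of length $(d^j+1)|U|d^{-n}<b$. This happens for at most $Kb+1$ values of $k_l$, hence with probability at most $d^{j-n}+1/K$. The terms $d^{j-n}$ add up, over all $i,l$ and $j\le n-3$, to at most $(d-1)/d^2\le1/4$. So for $K=2d^2n$ the total probability of failure is at most $3/4$.

If $U$ is at distance $r>0$ from the postcritical set, then failure also forces $2Kd^{-j}\ge r$. The total probability is then at most $1/4+s^2\log_d(2K/r)/K$, and a large constant $K$ suffices.
\end{proof}

We record two estimates on rotations of leaves. Suppose that $M'$ and $M''$ are obtained from $M$ by small rotations, and that $v_i'$ and $v_i''$ lie in a short closed arc $I_i$. Rotate the leaves one at a time. In the chain \eqref{E:L}, either the entry $v_i'$ moves inside $I_i$, or an entry in $I_i$ is inserted or deleted next to an end of the chain which also lies in $I_i$, or nothing changes. Hence, for every pseudometric $u\in\mathcal B$,
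\begin{equation}\label{E:rotate}
\|L''u-L'u\|\le2\sum_i\diam_uI_i.
\end{equation}

Second, for $S\subset\T$ let $\chi_S$ be the indicator function of the pairs with an endpoint in $S$. If $S$ contains no point $\tau^jv_i$ with $j<k$, then $L^k\chi_S\le2$. So every eigenmeasure satisfies
\begin{equation}\label{E:mass}
\mu(\chi_S)\le2\lambda^{-k}.
\end{equation}

Now let $\lambda>1$, and take $U$ and $I_1,\dots,I_s$ as in Lemma \ref{L:select}. For $w\in\overline U$, let $M_n(w)$ be obtained from $M$ by slightly rotating each leaf $\ell_i$, so that its critical value becomes the point of $I_i\cap\tau^{-n}(w)$. Fix an endpoint $a$ of $U$. The next proposition says that, by moving $w$, we can raise the spectral radius up to any approximate eigenvalue of $M_n(a)$ near $\lambda$.

\begin{proposition}\label{P:push}
There is $\varepsilon>0$ such that the following holds for all large $n$, with $M'=M_n(a)$. Suppose that $t$ is real, $|t-\lambda|\le1/n$, and
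$$\|(t-L')\psi\|\le\varepsilon\lambda^{-n}\|\psi\|\qquad\text{for some }\psi\ne0.$$
Then $\lambda(M_n(w))\ge t$ for some $w\in\overline U$.
\end{proposition}

\begin{proof}
We take $\varepsilon\le1$; the constants below do not depend on it. Note that $t^n\asymp\lambda^n$. We may assume $t>\lambda'$, as otherwise $w=a$ works. Then $u:=R'(t)\one/\|R'(t)\|$ is a pseudometric of norm $1$, and
$$(t-L')u=\kappa\one,\qquad\text{where}\quad\kappa=\|R'(t)\|^{-1}\le\varepsilon\lambda^{-n}.$$
Let $k$ be the depth of $U$, and set $\gamma=\lambda^{-k}/4$. By Lemma \ref{L:compact}, for large $n$ there is an eigenmetric $\rho$ of $M$ with $\|u-\rho\|\le\gamma/2$. Since $\tau^k\overline U=\T$, we can choose $w\in\overline U$ with $\rho(\tau^ka,\tau^kw)\ge1/2$. By \eqref{E:terminal},
$$u(z,w)-u(z,a)\ge\gamma\qquad\text{for all }z\notin U.$$

Let $M''=M_n(w)$. By \eqref{E:disjoint}, the arcs $I_i$ are disjoint from the set $Z_n'$ of $M'$. We apply Lemma \ref{L:arc} to each term of
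$$u=t^{-n}L'^nu+\kappa\sum_{j=0}^{n-1}t^{-j-1}L'^j\one.$$
For $z\notin I_i$, the numbers $L'^j\one(z,x)$ do not depend on $x\in I_i$. So, for some $z_n\notin\overline U$,
\begin{equation}\label{E:gain}
u(z,v_i'')-u(z,v_i')=t^{-n}\big(u(z_n,w)-u(z_n,a)\big)\ge\gamma t^{-n}.
\end{equation}
A pair inside $I_i$ has a single descendant in each generation up to $n$, so the same identity gives
$$\diam_uI_i\le t^{-n}+\frac\kappa{t-1}\le Ct^{-n}.$$

Let $S=\tau^{-1}(I_1\cup\dots\cup I_s)$. A chord with no endpoint in $S$ crosses the same leaves of $M'$ and of $M''$, in the same order, and their number is the value of $L''\one-\one$. Consecutive leaves are adjacent to a common region, so for large $n$ the corresponding arcs $I_i$ are disjoint. Thus \eqref{E:gain} applies twice for each leaf crossed. Using \eqref{E:rotate} for the remaining chords, we get
$$L''u-L'u\ge t^{-n}\big(2\gamma(L''\one-\one)-C\chi_S\big).$$

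Let $\mu''$ be an eigenmeasure of $M''$. By \eqref{E:disjoint} and \eqref{E:mass}, $\mu''(\chi_S)\le2\lambda''^{-n}$. Hence
$$(\lambda''-t)\,\mu''(u)=\mu''(L''u-L'u)-\kappa\ge t^{-n}\big(2\gamma(\lambda''-1)-C\lambda''^{-n}\big)-\varepsilon\lambda^{-n}.$$
Since $\lambda''\to\lambda>1$, the right side is positive for small $\varepsilon$ and large $n$. As $\mu''(u)\ge0$, we get $\lambda''>t$.
\end{proof}

\section{The lower bound}

\begin{proposition}\label{P:lower}
If $\lambda=d^\eta>1$, then for all small $\delta$
$$\osc(M,\delta)^m\ge c\,\delta^\eta\log^{-\eta}(1/\delta).$$
The logarithmic factor can be omitted if some terminal arc of length less than $1/3$ is at positive distance from the postcritical set.
\end{proposition}

\begin{proof}
Suppose first that there is an arc $U$ as in Lemma \ref{L:select}. By Lemma \ref{L:many}, this is the case whenever $\lambda<d$. The majors $M_n(w)$ are within $Cnd^{-n}$ of $M$, or within $Cd^{-n}$ under the extra hypothesis. So it is enough to find, for each large $n$, a point $w$ with
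\begin{equation}\label{E:goal}
|\lambda(M_n(w))-\lambda|\ge c\lambda^{-n/m}.
\end{equation}
Let $M'=M_n(a)$ and $\beta:=n^{m+1}\lambda^{-n}$. By Proposition \ref{P:pert} and \eqref{E:crude}, the operators $\Delta|_V$, $E$ and $\Phi-\mathrm{id}_V$ have norm $O(\beta)$. By \eqref{E:jordan}, $\lambda'-\lambda=O(\beta^{1/m})$.

If $m=1$, apply Proposition \ref{P:push} with $t=\lambda'+\varepsilon\lambda^{-n}$ and with $\psi$ an eigenmetric of $M'$. We get $\lambda(M_n(w))-\lambda(M_n(a))\ge\varepsilon\lambda^{-n}$, so \eqref{E:goal} holds for one of $w$ and $a$.

Now let $m\ge2$. We first show that $QE$ has an approximate eigenvalue which is real and non-negative. Set $\zeta=\beta^{1/(2m)}$, so that $\lambda+\zeta>\lambda'$ for large $n$. Then
$$G:=\zeta^2QR'(\lambda+\zeta)$$
is positive, and preserves the finite-dimensional cone of non-negative functions in the range of $Q$. By the Perron--Frobenius theorem for cones, this cone contains a function $\phi$ with
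$$\|\phi\|=1,\qquad G\phi=g\phi,\qquad g\ge0.$$
We have $L\phi=\lambda\phi$, hence $\zeta R'(\lambda+\zeta)\phi=\phi+R'(\lambda+\zeta)\Delta\phi$. Since $m\ge2$ we also have $Q\phi=0$, so $G\phi=\zeta QR'(\lambda+\zeta)\Delta\phi$. By Proposition \ref{P:pert},
$$R'(\lambda+\zeta)\Delta\phi=\Phi(\zeta-N-E)^{-1}E\phi+O(\beta)=(\zeta-N)^{-1}E\phi+O(\beta),$$
where we used $\|(\zeta-N)^{-1}\|=O(\zeta^{-m})$ and $\zeta^{-2m}\beta=1$. As $QN=0$, we conclude that
\begin{equation}\label{E:QE}
QE\phi=g\phi+O(\zeta\beta).
\end{equation}
In particular $g=O(\beta)$.

Next we build an approximate eigenfunction of $L'$. Choose $\xi\in V$ with $Q\xi=\phi$ and $\|\xi\|\le C_1$, where $C_1$ depends only on $M$. Define
$$b:=\frac{\varepsilon\lambda^{-n}}{2C_1},\qquad\sigma:=(g+b)^{1/m},\qquad\psi:=(\sigma-N)^{-1}(E\phi+b\xi).$$
On $V$ we have $(\sigma-N)^{-1}=\sigma^{-m}(Q+O(\sigma))$. Moreover $\sigma=O(\zeta)$ and $\beta\sigma^{-m}=O(n^{m+1})$. So \eqref{E:QE} gives $\psi=\phi+O(n^{m+1}\zeta)$. As $\zeta$ is exponentially small in $n$,
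$$(\sigma-N-E)\psi=b\xi+E(\phi-\psi)=b\xi+o(\lambda^{-n}).$$
Hence $\|(\lambda+\sigma-L')\Phi\psi\|\le\varepsilon\lambda^{-n}\|\Phi\psi\|$ for large $n$. Proposition \ref{P:push} yields $w$ with $\lambda(M_n(w))\ge\lambda+\sigma\ge\lambda+b^{1/m}$, which proves \eqref{E:goal}.

It remains to treat the case $\lambda=d$. Then $\eta=1$, and $m=1$ because $\|R(t)\|\le1/(t-d)$. Fix $x$ and $k$ such that $x,\tau x,\tau^2x$ are at mutual distance greater than $d^{-k}$. Rotating $\ell_1$ by at most $d^{-n}$, we get a major $M'$ with $\tau^nv_1'=x$. By Lemma \ref{L:many}, $\lambda'^q\le d^q-1$ for $q=n+3+k$. So $h(M')\le\log d-d^{-q}/q$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $h(M)>0$, the bounds on the oscillation are Propositions \ref{P:upper} and \ref{P:lower}, and they give the value of $\alpha(h,M)$. The bound on the index is Theorem \ref{T:index}. The two remaining claims are proved in Sections \ref{S:ex} and \ref{S:zero}.
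\end{proof}

\subsection{Majors of prescribed index}\label{S:ex}
Let $1\le m\le d-1$. For $1\le i\le d-1$, let $S_i$ be the open arc between the fixed angles $f_i=\frac{i-1}{d-1}$ and $f_{i+1}=\frac{i}{d-1}$. Set $\pi(i)=i-1$ if $i\le m$, and $\pi(i)=0$ otherwise. Put $v_0=0$ and choose successively $v_i\in S_i$ with $\tau v_i=v_{\pi(i)}$; this is possible as $|S_i|>1/d$. Let $\ell_i$ be the leaf with vertices
$$a_i=f_i+\frac{v_i-f_i}{d}\qquad\text{and}\qquad a_i+\frac1d.$$
Both vertices lie in $S_i$, so these leaves form a primitive major $M$ with critical values $v_1,\dots,v_{d-1}$.

The set $S_i\setminus(a_i,a_i+1/d)$ is mapped into $S_i$, hence $v_i\in(a_i,a_i+1/d)$. So a chord between two of the points $v_0,\dots,v_{d-1}$ meets $\ell_i$ exactly when $v_i$ is one of its endpoints. Consider the functions on postcritical pairs of the form $\phi(v_i,v_j)=c_i+c_j$, with $c_0=0$. By \eqref{E:L}, the matrix $T_M$ acts on them by
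$$c_i\mapsto2c_i+c_{\pi(i)}\qquad(1\le i\le d-1).$$
For $c_1=\dots=c_{d-1}=1$ we have $\one\le\phi\le2\cdot\one$, so $\|T_M^n\|\asymp n^{m-1}2^n$. Thus $M$ has entropy $\log2$ and index $m$, and
$$\alpha(h,M)=\frac{\log2}{m\log d}.$$
For $d=3$ and $m=2$, this value is the upper bound obtained in \cite{Ke} for the counterexample given there.

\subsection{Majors of zero entropy}\label{S:zero}
The failure of H\"older continuity at zero entropy was noted for $d=2$ in \cite{Ti1}. In general, given $M$ and a large $n$, rotate the leaves by $O(d^{-n})$ so that every critical value of the new major $M'$ reaches $0$ in exactly $n$ steps. The vertices need $n+1$ steps, so none of them is postcritical, and every postcritical pair has a successor. The descendants of generation $n$ of such a pair form a non-empty chain from $0$ to $0$, so there are at least two of them. They are again postcritical, hence $h(M')\ge(\log2)/n$. If $h(M)=0$, this gives $\osc(M,\delta)\ge c/\log(1/\delta)$.

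\subsection{The quadratic family}
Let $d=2$ and $\lambda=2^\eta>1$. By Theorem \ref{T:index}, $m=1$ and there is a unique eigenmetric $\rho$. Call $\theta$ a \emph{tip} if it lies in terminal arcs of arbitrarily large depth.

\begin{lemma}\label{L:tip}
If $\theta$ is a tip, then there is $c>0$ such that $\osc(\theta,|I|)\ge c\diam_\rho I$ for every sufficiently short closed arc $I$ containing $\theta$. If $\theta$ is not a tip, then there are arbitrarily short terminal arcs at positive distance from the orbit of $\theta$.
\end{lemma}

\begin{proof}
Let $\theta$ be a tip. It is not periodic, since an angle of period $p$ lies in $Z_p$. Fix $k$ with $8\lambda^{-k}<(\lambda-1)/4$, and a terminal arc $U\ni\theta$ so short that $\tau^jU\cap U=\emptyset$ for $1\le j\le k$. Let $I\subset U$. By \eqref{E:terminal}, for $x\in I$ the number
$$H(x):=\rho(z,x)-\rho(z,\theta)$$
does not depend on $z\notin U$. By Lemma \ref{L:tree}, for $x,y\in I$ we have $\rho(x,y)=H(x)+H(y)-2H(w)$ with $w\in I$. So some $\theta'\in I$ satisfies $|H(\theta')|\ge\frac14\diam_\rho I$.

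Let $S=\tau^{-1}U$. The functions $L'\rho-L\rho$ and $2H(\theta')(L'\one-\one)$ agree on pairs with no endpoint in $S$. By \eqref{E:rotate}, they differ by at most $4\diam_\rho I$ on the other pairs. Applying an eigenmeasure $\mu'$ and using \eqref{E:mass}, we get
$$\big|(\lambda'-\lambda)\mu'(\rho)-2(\lambda'-1)H(\theta')\big|\le8\lambda'^{-k}\diam_\rho I.$$
Since $0\le\mu'(\rho)\le1$ and $\lambda'$ is close to $\lambda$, the first claim follows.

If $\theta$ is not a tip, let $U$ be a terminal arc deeper than all those containing $\theta$. The two preimages of a terminal arc which omits $\theta$ are again terminal. By induction, all the iterated preimages of $U$ are terminal and omit $\theta$. So the orbit of $\theta$ avoids $U$, and we can take a preimage of high order whose closure lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quad}]
The upper bounds, including the one in (i), are given by Proposition \ref{P:upper}. If $\theta$ is not a tip, the lower bound follows from Lemma \ref{L:tip} and Proposition \ref{P:lower}. If $\theta$ is a tip, it follows from Lemma \ref{L:tip} alone: a closed arc $I$ of length $2^{-n}$ is mapped onto $\T$ by $\tau^n$, so $\diam_\rho I\ge\lambda^{-n}$ by Lemma \ref{L:tree}.

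Now let $\theta=.\epsilon_1\epsilon_2\dots$ have a dense orbit. Then $\theta$ is a tip, and $\eta<1$ by Lemma \ref{L:many}. Say that $n$ is \emph{$l$-rich} if every binary word of length $l$ equals $\epsilon_{b+1}\dots\epsilon_{b+l}$ for some $b<n$ such that $\epsilon_1\dots\epsilon_b$ is a suffix of $\epsilon_1\dots\epsilon_n$. We claim that, for large $n$ and $l$,
\begin{equation}\label{E:rich}
\osc(\theta,2^{-n})\ge c\,2^{-n\eta}\,2^{l(1-\eta)}\qquad\text{if $n$ is $l$-rich.}
\end{equation}

Let $I$ be the half-open dyadic arc of length $2^{-n}$ containing $\theta$, and let $x_1<\dots<x_r$ be the points of $Z_n\cap I$. They belong to distinct leaves of $M^{(n)}$, and these are exactly the leaves met by the chord $x_1x_r$. So the points $y_i=\tau^nx_i$, which increase in $[0,1)$, satisfy
$$\lambda^n\rho(x_1,x_r)=\sum_i\rho(y_i,y_{i+1}).$$
For each $b$ as above, the point $.\epsilon_1\dots\epsilon_{n-b}\epsilon_1\epsilon_2\dots$ lies in $Z_n\cap I$ and is mapped to $\tau^b\theta$ by $\tau^n$. Thus the $y_i$ meet every dyadic arc of length $2^{-l}$.

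Fix $l_0$ with $\Omega_\rho(2^{-l_0})\le1/4$, and set $j=l-l_0$. In each dyadic arc of length $2^{-j}$ there are two of the $y_i$ whose images under $\tau^j$ are at $\rho$-distance at least $1/2$. These two points are at $\rho$-distance at least $\lambda^{-j}/2$. By the triangle inequality the sum is at least $\frac12(2/\lambda)^j$, and Lemma \ref{L:tip} gives \eqref{E:rich}.

To prove (ii), list the words of length $l$ as $u_1,\dots,u_{2^l}$. Every word occurs infinitely often in the expansion of $\theta$. So, starting from $b_0=0$, we can choose $b_i>b_{i-1}$ such that an occurrence of $\epsilon_1\dots\epsilon_{b_{i-1}}$ ends at position $b_i$ and is followed by $u_i$. Every $n>b_{2^l}$ at which an occurrence of $\epsilon_1\dots\epsilon_{b_{2^l}}$ ends is then $l$-rich. As $l$ is arbitrary, \eqref{E:rich} gives (ii).

To prove (iii), start from any word $W_0$ and form the Zimin-type words
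$$W_i:=W_{i-1}u_iW_{i-1}\qquad(1\le i\le2^l).$$
The length $n$ of $W_{2^l}$ is $l$-rich for every angle whose expansion begins with $W_{2^l}$. Moreover $2^l\le n\le2^{2^l}(|W_0|+l)$, so $\log n\le2^l$ for large $l$. Since $W_0$ is arbitrary, the angles which have a dense orbit and admit, for infinitely many $l$, an $l$-rich $n$ with $\log n\le2^l\le n$ form a residual set. For these angles \eqref{E:rich} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:two}]
By Theorem \ref{T:quad}, no exponent larger than $\eta$ is possible. Let $\theta',\theta''$ be close to $\theta$. By Proposition \ref{P:pert}, the space $V''$ is spanned by the eigenmetric $\rho''$, and $P''\one=b\rho''$ with $|b|\le C$. An eigenmeasure $\mu''$ satisfies $\mu''(P''\one)=1$, so $\mu''(\rho'')\ge1/C$. By Lemma \ref{L:compact}, both $\rho'$ and $\rho''$ are uniformly close to $\rho$, hence $\mu''(\rho')\ge1/(2C)$. Now
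$$(\lambda''-\lambda')\,\mu''(\rho')=\mu''\big((L''-L')\rho'\big),$$
so Lemma \ref{L:md} gives $|\lambda''-\lambda'|\le C\,\Omega_{\rho'}(|\theta''-\theta'|)$. By Lemma \ref{L:modulus} and the continuity of $h$, for each $\gamma<\eta$ this is at most $C|\theta''-\theta'|^\gamma$ on a neighbourhood of $\theta$.
\end{proof}

\begin{thebibliography}{Th+}

\bibitem[BS]{BS}
\textsc{H. Bruin, D. Schleicher},
\textit{Hausdorff dimension of biaccessible angles for quadratic polynomials},
{\tt arXiv:1205.2544}.

\bibitem[DS]{DS}
\textsc{D. Dudko, D. Schleicher},
\textit{Core entropy of quadratic polynomials},
Arnold Math. J. \textbf{6} (2020), 333--385.

\bibitem[FW]{FW}
\textsc{N. J. Fine, H. S. Wilf},
\textit{Uniqueness theorems for periodic functions},
Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem[Ga]{Ga}
\textsc{Y. Gao},
\textit{On Thurston's core entropy algorithm},
Trans. Amer. Math. Soc. \textbf{373} (2020), 747--776.

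\bibitem[GT]{GT}
\textsc{Y. Gao, G. Tiozzo},
\textit{The core entropy for polynomials of higher degree},
J. Eur. Math. Soc. \textbf{24} (2022), no. 7, 2555--2603.

\bibitem[GO]{GO}
\textsc{L. J. Guibas, A. M. Odlyzko},
\textit{Periods in strings},
J. Combin. Theory Ser. A \textbf{30} (1981), 19--42.

\bibitem[HS]{HS}
\textsc{M. Ha{\ss}ler, D. Schleicher},
\textit{H\"older continuity of core entropy for non-recurrent quadratic polynomials},
{\tt arXiv:2403.18109}.

\bibitem[IP]{IP}
\textsc{S. Isola, A. Politi},
\textit{Universal encoding for unimodal maps},
J. Stat. Phys. \textbf{61} (1990), 263--291.

\bibitem[KL]{KL}
\textsc{G. Keller, C. Liverani},
\textit{Stability of the spectrum for transfer operators},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 141--152.

\bibitem[Ke]{Ke}
\textsc{J. Kewarth},
\textit{The local H\"older exponent of core entropy},
{\tt arXiv:2611.36712}.

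\bibitem[MT]{MT}
\textsc{J. Milnor, W. Thurston},
\textit{On iterated maps of the interval},
in \textit{Dynamical systems (College Park, MD, 1986--87)},
Lecture Notes in Math. \textbf{1342}, 465--563, Springer, Berlin, 1988.

\bibitem[Th+]{Th}
\textsc{W. Thurston, H. Baik, Y. Gao, J. Hubbard, K. Lindsey, L. Tan, D. Thurston},
\textit{Degree-$d$-invariant laminations},
in \textit{What's next? The mathematical legacy of William P. Thurston},
Ann. of Math. Stud. \textbf{205}, Princeton Univ. Press, 2020.

\bibitem[Ti1]{Ti1}
\textsc{G. Tiozzo},
\textit{Continuity of core entropy of quadratic polynomials},
Invent. Math. \textbf{203} (2016), no. 3, 891--921.

\bibitem[Ti2]{Ti2}
\textsc{G. Tiozzo},
\textit{The local H\"older exponent for the entropy of real unimodal maps},
{\tt arXiv:1707.01575}.

\end{thebibliography}

\end{document}
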